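\documentclass[5p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\begin{frontmatter}
\title{A recursion in the rank for tensor Feynman integrals at any loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the recursive reduction of one-loop tensor integrals to $L$ loops, any number of legs, and arbitrary masses and momenta. One relation with symbolic $R$ expresses rank $R$ integrals through integrals of rank at most $R-1$ of the same graph and of its contractions. It contains neither raised indices nor shifted dimensions, and it holds for all but finitely many $R$. Its depth is at most $2B$, where $B$ counts the independent quadratic forms in the propagators; $B=1$ at one loop and $B\le 3L-3$ otherwise. For independent masses we show that every tensor integral reduces to rank $2B-2\le 6L-8$, and that this bound is attained for every $L\ge2$. The derivation rests on numerators of low rank, given as determinants, which separate the critical points of the parametric integrand.
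\end{abstract}
\end{frontmatter}

%-----------------------------------------------------------------
\section{Introduction}

Perturbative amplitudes are sums of $(n,R)$-integrals, i.e.\ Feynman integrals with $n$ propagators and a numerator of rank $R$ in the loop momenta. At one loop these can be reduced to scalars \cite{PV,DD}. Diakonidis, Fleischer, Riemann and Tausk \cite{DFRT} arranged the reduction as a recursion in the rank. Their five-point master formula is
\begin{equation}\label{dfrt}
I_5^{\mu_1\dots\mu_{R-1}\mu}=I_5^{\mu_1\dots\mu_{R-1}}Q_0^\mu-\sum_{s=1}^5I_4^{\mu_1\dots\mu_{R-1},s}Q_s^\mu ,
\end{equation}
and related formulae cover $R\le n\le6$. The one-loop problem has since been completed. There is a recursion of depth two for all $n$ and $R$ \cite{ChenFeng,Li}, with variants for vanishing Gram determinants \cite{Li}, and it has been solved by generating functions \cite{Hu}.

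Less is known at higher orders, where irreducible numerators occur. The two-loop recursion of Lange and Zoller \cite{LZ} removes the open indices and passes the resulting numerators to a Laporta reduction. Rules with symbolic exponents have been obtained for individual topologies, by algorithms which search for them family by family \cite{Kosower,Chen,SZ,CK,FLLMZ}. The number of master integrals is always finite \cite{SP}. We are not aware, however, of a result for general graphs which bounds the depth of a rank recursion, controls the rank in its contracted terms, or determines the rank at which it ends.

Here we obtain such results at every loop order. The new master formula (\ref{master}) covers planar and non-planar graphs, massless and massive lines, and degenerate kinematics. For independent masses we find the optimal terminal rank. It is zero at one loop, four at two loops and $6L-8$ at $L\ge2$ loops.

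Several of our tools are known. The parametric treatment of numerators goes back to \cite{Dav,Tar}. Critical points were used to count master integrals in \cite{LP}, and the limit of large dimension was used for reductions in \cite{Baikov,MP,PS}. The count by critical points is not valid without conditions \cite{CFPS}, so we prove the version we need, by the method of $p$-curvature \cite{Katz,Bitoun}. Our interpolating numerators are Bezoutians \cite{SS}. The point is that a suitable Bezoutian has a rank independent of the number of legs.

Section~\ref{sec-basic} fixes the notation. The results are stated in Section~\ref{sec-results} and derived in Section~\ref{sec-deriv}. Section~\ref{sec-opt} proves that the terminal rank is optimal. In Section~\ref{sec-disc} we discuss the coefficients and the exceptional ranks. A Summary follows.

%-----------------------------------------------------------------
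\section{Basic formulae\label{sec-basic}}

We use a Euclidean metric and allow complex momenta, which includes Minkowski kinematics. With loop momenta $k=(k_1,\dots,k_L)$, chords $q_e$ and routing vectors $\sigma_e\in\mathbb Z^L$, the denominators are
\begin{equation}
c_e=(\sigma_e\cdot k-q_e)^2+m_e^2,\qquad e=1,\dots,n .
\end{equation}
For a set $S$ of lines we put
\begin{equation}
I_S[N]=\int\prod_{a=1}^L\frac{d^dk_a}{\pi^{d/2}}\;\frac{N}{\prod_{e\in S}c_e},
\end{equation}
and we omit $S$ if it contains all lines. The dimension $d$ is generic. If the $\sigma_e$, $e\in S$, do not span $\mathbb R^L$, then $I_S=0$; such sets are left out below.

Let $M_e=\sigma_e\sigma_e^T$ and
\begin{equation}
B_S=\dim\operatorname{span}\{M_e:\ e\in S\},\qquad B=B_{\{1,\dots,n\}} .
\end{equation}
All lines of a branch, i.e.\ of a chain between two vertices of the underlying vacuum graph, have the same $M_e$. For one-particle irreducible graphs, therefore, $B=1$ if $L=1$ and $B\le3L-3$ if $L\ge2$.

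The chords lie in a space $V_0$ with non-degenerate metric, usually of dimension four. Let $V$ be $V_0$ extended by $L$ orthogonal directions. We collect the open indices in
\begin{equation}
c_0=\xi\cdot k+\eta,\qquad \xi\cdot k=\sum_a\xi_a\cdot k_a ,
\end{equation}
with indeterminates $\xi\in V^L$ and $\eta$. The polynomial $I[c_0^R]$ in $\xi,\eta$ determines all tensor integrals up to rank $R$. When $c_0$ is not used, we take $V=V_0$.

Let $x\in V^L$ be the part of $k$ in $V$, and let $\mu_{aa'}=k_{a\perp}\cdot k_{a'\perp}$ be the scalar products of the remainder. A \emph{numerator} is a polynomial in $x$ and $\mu$. Its \emph{rank} is its degree in $k$, so $x$ counts once and $\mu$ twice. In these variables
\begin{equation}
c_e=h_e(x)+\tr(M_e\mu),\quad h_e=(\sigma_e\cdot x-q_e)^2+m_e^2 .
\end{equation}

Fix $S$ and introduce Schwinger parameters $\alpha_e$, $e\in S$, together with
\[
c_0^r=(-1)^rr!\operatorname{Res}_{\alpha_0=0}\alpha_0^{-r-1}e^{-\alpha_0c_0}.
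\]
Define $M=\sum\alpha_eM_e$, $U=\det M$, $W=M^{-1}$ and $P=\sum\alpha_e\sigma_eq_e$. The quadratic function $\sum\alpha_ec_e+\alpha_0c_0$ is stationary at
\begin{equation}
Q=W\left(P-\tfrac12\alpha_0\xi\right),
\end{equation}
where it takes the value
\begin{equation}\label{phi}
\phi=\phi_0+\alpha_0\eta+\alpha_0\,\xi\cdot WP-\tfrac14\alpha_0^2\,\xi\cdot W\xi .
\end{equation}
Here $\phi_0=\sum\alpha_e(q_e^2+m_e^2)-P\cdot WP$. Note that $\phi$ is homogeneous of degree one in the parameters $\alpha$. Gaussian integration gives $I_S[Nc_0^r]=(-1)^rr!\,J_S[\mean N]$, with
\begin{equation}
\begin{split}
J_S[g]&=\int_0^\infty\prod_{e\in S}d\alpha_e\operatorname{Res}_{\alpha_0=0}\,g\,e^{-\Phi_s},\\
\Phi_s&=\phi+s_1\log U+s_0\log\alpha_0 ,
\end{split}
\end{equation}
and $s=(s_0,s_1)=(r+1,d/2)$. The Gaussian mean $\mean N$ follows from Wick's theorem with centre $Q$ and covariance $W/2$. It belongs to
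\begin{equation}
A=\mathbb K[\alpha,U^{-1},\alpha_0^{-1}],
\end{equation}
where $\mathbb K$ is the field of rational functions in $s$ and in the other indeterminates. Raised indices only add powers of the $\alpha_e$.

Put $\nabla_e=\partial/\partial\alpha_e-\partial\Phi_s/\partial\alpha_e$. For $g\in A$, integration by parts gives
\begin{equation}\label{ibp}
J_S[\nabla_eg]=-J_{S\setminus e}\big[g|_{\alpha_e=0}\big],\qquad J_S[\nabla_0g]=0 .
\end{equation}
The boundary term is absent if $U$ vanishes identically at $\alpha_e=0$.

By Cramer's rule and the Cauchy--Binet formula, $WP$ is bounded for positive $\alpha_e$. Hence all these integrals converge for large masses and sufficiently negative $\operatorname{Re}d$, and (\ref{ibp}) extends from there by analytic continuation. At special kinematics, e.g.\ with massless lines, (\ref{ibp}) is the usual parametric integration-by-parts rule of dimensional regularization \cite{Lee,BBKP}. Our reductions use no other property of the integrals.

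%-----------------------------------------------------------------
\section{The $L$-loop $(n,R)$-integrals\label{sec-results}}

\subsection{Arbitrary masses}

\noindent\textbf{(A)} \emph{Let the masses and chords be arbitrary. For every numerator $N$ there are numerators $N_S$, with coefficients rational in $r,d,\xi,\eta$, such that}
\begin{equation}\label{A}
I[N\,c_0^r]=\sum_SI_S[N_S\,c_0^r],\qquad \operatorname{rank}N_S\le2B_S-1,
\end{equation}
\emph{for all but finitely many integers $r\ge0$.}

\medskip
The choice $N=c_0^{2B}$ gives the master formula
\begin{equation}\label{master}
I[c_0^R]=\sum_SI_S\big[N_S(R)\,c_0^{R-2B}\big],\quad\operatorname{rank}N_S\le2B-1 .
\end{equation}
Every integral on the right has rank at most $R-1$, including those of the contracted graphs. All of them are $d$-dimensional and have unit indices.

The recursion also closes on a fixed finite set. Let the vector $\mathbf I(r)$ list the integrals $I_S[Nc_0^r]$, with $N$ running over the monomials of rank at most $2B_S-1$. Applying (\ref{A}) to $Nc_0$ in each sector gives
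\begin{equation}
\mathbf I(r+1)=\Omega(r)\,\mathbf I(r),
\end{equation}
where $\Omega$ is rational in $r$ and block triangular in $S$.

For $L=1$, (\ref{master}) has depth two, as in \cite{ChenFeng,Li}. Equation (\ref{dfrt}) is a relation of this form with $\xi\in V_0$ and all $N_S$ proportional to $c_0$. For two-loop graphs the depth is at most six.

\subsection{Independent masses}

\noindent\textbf{(B)} \emph{Let the $m_e^2$ be independent variables and the chords arbitrary. For every numerator $N$, of any rank,}
\begin{equation}\label{B}
I[N]=\sum_SI_S[N_S],\qquad\operatorname{rank}N_S\le2B_S-2,
\end{equation}
\emph{with coefficients rational in $d$ and the $m_e^2$.}

\medskip
At one loop this is the reduction to scalar integrals. Both (A) and (B) remain true with arbitrary positive indices on the left-hand side.

\medskip
\noindent\textbf{(C)} \emph{For every $L\ge2$ there are an $L$-loop graph with real Euclidean momenta and independent masses, and a numerator of rank $6L-8$, whose integral is not a combination of integrals of lower rank with unit indices and of integrals of contracted graphs, with coefficients rational in $d$ and the $m_e^2$. For $L=2$, four-dimensional external momenta suffice.}

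%-----------------------------------------------------------------
\section{Derivation of the master formula\label{sec-deriv}}

We treat (A) and (B) together, writing $\theta=1$ for (A) and $\theta=0$ for (B). For $\theta=0$, everything that refers to $c_0$, $\alpha_0$ or $s_0$ is dropped. Fix $S$ and define
\begin{equation}
H=A\Big/\sum_e\nabla_eA ,
\end{equation}
where the sum includes $e=0$ if $\theta=1$. We shall prove:

\medskip
\noindent$(*)$ \emph{$H$ is spanned by the means $\mean N$ with $\operatorname{rank}N\le2B_S-2+\theta$.}

\medskip
This implies (A) and (B). Indeed, $(*)$ writes any $g\in A$ as $\mean{N_S}+\sum\nabla_eg_e$. By (\ref{ibp}), the second term gives integrals $J_{S\setminus e}$, which are reduced by induction on $|S|$. Only finitely many denominators occur, and they can vanish identically in the other variables only for finitely many $r$.

\subsection{The critical points\label{sec-crit}}

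Suppose first that a non-trivial linear combination of the $c_e$, $e\in S$, is independent of $k$. Along the corresponding direction in $\alpha$-space, $M$ and $P$ are constant, and $\nabla$ is a derivative minus a constant. This operator is onto, so $H=0$ and $(*)$ holds. From now on we exclude this case. The $\alpha_e$, $e\in S$, are then linear functions of $M$ and $P$.

The function $\phi$ depends linearly on algebraically independent parameters $w_i$:
\begin{equation}\label{lin}
\phi=f_0(\alpha)+\sum_iw_if_i(\alpha).
\end{equation}
For $\theta=0$, the $w_i$ are the squared masses and the $f_i$ are the $\alpha_e$. For $\theta=1$, they are read off from (\ref{phi}): the $w_i$ are $\eta$, the components of $\xi$ in $V_0$, and the products $\xi_a\cdot\xi_{a'}$ with $a\le a'$. Up to constant factors, the $f_i$ are then $\alpha_0$ and the components of $\alpha_0WP$ and of $\alpha_0^2W$. This is why (A) needs no assumption on the masses.

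Since $M=U\operatorname{adj}W$, in both cases the algebra $A$ is generated by the $f_i$, $U^{\pm1}$ and $\alpha_0^{\pm1}$. Moreover, $\alpha$ is a regular function of the $f_i$, so the differentials $df_i$ span the cotangent space wherever $\alpha_0U\ne0$.

It follows that the equations $\partial\Phi_s/\partial\alpha=0$ define a smooth variety in $(\alpha,w)$-space, whose dimension is the number of the $w_i$. By Sard's theorem, for generic $s,w$ they have a finite number $\nu\ge0$ of solutions, and all of these are non-degenerate.

\subsection{An upper bound for $\dim H$\label{sec-count}}

We show that
\begin{equation}\label{upper}
\dim H\le\nu .
\end{equation}
Extending the field of coefficients does not change $\dim H$, so we may take $\mathbb K=\CC(s,w)$. We first compare $H$ with its analogue in characteristic $p$, and then count there.

Let $\mathcal H$ be defined like $H$, but with coefficients in $\CC(s)[w]$. The operators $w_i$ and $D_i=\partial/\partial w_i-f_i$ commute with the $\nabla_e$. They make $\mathcal H$ a module over the Weyl algebra with base field $\CC(s)$. We use Bernstein's theory \cite{Bern,Bjork}: the module $\CC(s)[w,\alpha,U^{-1},\alpha_0^{-1}]e^{-\Phi_s}$ is holonomic, and so is its quotient $\mathcal H$ by the $\alpha$-derivatives. In particular, $\mathcal H$ is finitely generated over the Weyl algebra, and $H$ is finite-dimensional.

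By Section~\ref{sec-crit}, the monomials $U^j\alpha_0^l$ generate $\mathcal H$. Hence so does the finite set $\mathcal G$ of those with $|j|,|l|\le j_0$, for some $j_0$. We record the following finite list of identities:
\begin{enumerate}
\item[(i)] expressions in $\mathcal H$ for the monomials with $|j|,|l|\le j_0+1$ in terms of $\mathcal G$;
\item[(ii)] for each $i$ and each element of $\mathcal G$, a linear ordinary differential equation in $D_i$, which exists because $\dim H<\infty$;
\item[(iii)] expressions for the $\alpha_e$ in terms of the $f_i$, $U^{\pm1}$, $\alpha_0^{\pm1}$;
\item[(iv)] a multiplication table showing that the commutative algebra $A/(\partial\Phi_s/\partial\alpha)$ is spanned by $\nu$ monomials.
\end{enumerate}
Write all of them as identities in $A$, with the $\nabla$-terms and the ideal terms displayed. Let $\beta(s)$ be a common denominator for (i). Let $h(s,w)$ be the product of the denominators in (ii) and (iv) and of the leading coefficients in (ii).

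The complex numbers in these identities and in $\Phi_s$ generate a finitely generated ring $\mathcal R$. Choose a maximal ideal $\mathfrak p$ of $\mathcal R$ modulo which $\beta hU\not\equiv0$. The residue field $\mathbb F$ is finite, of some characteristic $p$. Let $\mathcal O$ be the localization of $\mathcal R[s]$ at $\mathfrak p\mathcal R[s]$, and define $\mathcal H_{\mathcal O}$ with coefficients in $\mathcal O[w,1/h]$.

Multiplication by $U^j\alpha_0^l$ shifts $s$ by integers, and every integer shift of $\beta$ is a unit in $\mathcal O$. By (iii) and the shifted copies of (i), the set $\mathcal G$ therefore generates $\mathcal H_{\mathcal O}$ over the Weyl algebra. By (ii), finitely many derivatives of $\mathcal G$ generate it over $\mathcal O[w,1/h]$. The generic rank of a finitely generated module is at most the dimension of any fibre. Thus
\begin{equation}
\dim H\le\dim H_p ,
\end{equation}
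where $H_p$ is defined like $H$ over the algebraic closure $\overline{\mathbb F}$ of $\mathbb F(s,w)$.

In characteristic $p$ we have $\partial^p=0$ and Jacobson's formula $(\partial+\omega)^p=\omega^p+\partial^{p-1}\omega$ \cite{Katz}. For $\omega=\partial U/U$ the left-hand side is $U^{-1}\partial^pU=0$, so $\partial^{p-1}\omega=-\omega^p$. The same holds for $\partial\alpha_0/\alpha_0$. Consequently
\begin{equation}
\nabla_e^{\,p}=-\left(\frac{\partial\Phi_{\tilde s}}{\partial\alpha_e}\right)^p,\qquad\tilde s_j^{\,p}=s_j^p-s_j .
\end{equation}
The $\tilde s,w$ are algebraically independent over $\mathbb F$. By (iv), the quotient of $A$ by the ideal of the $\partial\Phi_{\tilde s}/\partial\alpha_e$ has dimension at most $\nu$. With $n'=|S|+\theta$, the space $\mathcal V=A/\sum\nabla_e^{\,p}A$ then has dimension at most $p^{n'}\nu$.

Finally, $\mathcal V$ is free over the local ring $\overline{\mathbb F}[\nabla]/(\nabla_e^{\,p})$, which has dimension $p^{n'}$. To see this, suppose that a minimal set of generators obeys a non-zero relation. Multiply it by a suitable $\alpha_e$ and use $[\nabla_e,\alpha_{e'}]=\delta_{ee'}$. This gives a relation whose lowest order in $\nabla$ is smaller by one. Repeating the step, we reach a relation with a constant term, which contradicts minimality. Hence $H_p=\mathcal V/\sum\nabla_e\mathcal V$ has dimension at most $\nu$, and (\ref{upper}) follows.

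\subsection{The auxiliary numerators $K_z$\label{sec-K}}

Put $\hbar=2/d$ and $\rho=s_0/s_1$, and rescale $\alpha\to\alpha/\hbar$. Up to a constant, $\Phi_s$ becomes $\Phi/\hbar$ with
\[
\Phi=\phi+\log U+\rho\log\alpha_0 .
\]
To each of the $\nu$ critical points $z$ of $\Phi$ we attach the values $x=Q$ and $\mu=W$, and we write $N(z)$ for the value of a numerator there. We construct numerators with
\begin{equation}\label{interp}
K_{z'}(z)=\delta_{zz'},\qquad\operatorname{rank}K_{z'}\le2B_S-2+\theta .
\end{equation}

Choose $B_S$ lines, labelled by $b$, whose $M_b$ are linearly independent. For every other line $e\in S$, subtract from $c_e$ the combination of the $c_b$ with the same quadratic part. The result $y_e(x)$ is an affine function of $x$. After a linear change of parameters,
\[
\sum_{e\in S}\alpha_ec_e=\sum_bt_bc_b+\sum_e\alpha_ey_e,\qquad M=\sum_bt_bM_b .
\]
Let $\partial$ now denote the gradient in $x$. With $\mu=M^{-1}$, the critical points are the solutions of
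\begin{equation}\label{crit}
\begin{gathered}
\sum_bt_b\,\partial h_b(x)+\sum_e\alpha_e\,\partial y_e+\alpha_0\xi=0,\\
y_e(x)=0,\qquad h_b(x)+\tr(M_b\mu)=0,\\
\alpha_0c_0(x)+\rho=0 .
\end{gathered}
\end{equation}
The first equation says $x=Q$, and the others say $\partial\Phi/\partial\alpha=0$.

Subtract the equations at $z'$ from those at $z$, and write $\delta x=x-x'$ etc. The $h_b$ are quadratic, and $\mu-\mu'=-\mu(M-M')\mu'$. We therefore obtain exactly
\begin{align}
2M'\delta x+\sum_b\delta t_b\,\partial h_b(x)+\sum_e\delta\alpha_e\,\partial y_e+\delta\alpha_0\,\xi&=0,\label{d1}\\
\partial y_e\cdot\delta x&=0,\label{d2}\\
\partial h_b\big(\tfrac{x+x'}2\big)\cdot\delta x-\sum_{b'}\delta t_{b'}\tr(M_b\mu M_{b'}\mu')&=0,\label{d3}\\
\alpha_0'\,\xi\cdot\delta x+\delta\alpha_0\,c_0(x)&=0.\label{d4}
\end{align}
This is a square linear system for $(\delta x,\delta\alpha,\delta t)$. For fixed $z'$, its matrix $\mathcal D(x,\mu)$ is polynomial in $x,\mu$, and it does not contain the Schwinger parameters of $z$.

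At a critical point $z\ne z'$ the system has a non-zero solution, so $\det\mathcal D(z)=0$. At $z=z'$, $\mathcal D$ is the Jacobian of (\ref{crit}). Eliminating $\delta x$ shows that $\det\mathcal D(z')$ is a non-zero multiple of the Hessian of $\Phi$, and so it does not vanish.

To lower the rank, apply $\mathcal D(x,\mu)$ to the vector $(x'-x,\alpha',t')$. By (\ref{crit}) at $z'$, the four blocks of rows give
\[
\big(0,\ -y_e,\ h_b(x')-c_b,\ -\rho\big).
\]
At every critical point this equals the constant column
\begin{equation}
C=\big(0,\ 0,\ h_b(x'),\ -\rho\big).
\end{equation}
Choose $b_0$ with $t'_{b_0}\ne0$. Let $\widetilde K$ be the determinant of $\mathcal D$ with the column of $\delta t_{b_0}$ replaced by $C$. Then $\widetilde K(z)=t'_{b_0}\det\mathcal D(z)$ at all critical points.

Now give weight $1$ to the $B_S+\theta$ rows (\ref{d3}), (\ref{d4}) and to the remaining $B_S-1$ columns $\delta t_b$. Give weight $-1$ to the column $C$, and weight $0$ to all other rows and columns. Each non-zero entry has rank at most the sum of its row and column weights. Hence
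\[
\operatorname{rank}\widetilde K\le(B_S+\theta)+(B_S-1)-1 ,
\]
and $K_{z'}=\widetilde K/\widetilde K(z')$ satisfies (\ref{interp}).

\subsection{Completion of the derivation}

For $g\in A$, let $\lambda_z(g)$ be the formal saddle-point expansion of $\int d\alpha\,g\,e^{-\Phi/\hbar}$ around $z$, normalized by $\lambda_z(1)=1$. It is a Laurent series in $\hbar$ at fixed $\rho$. It vanishes on total derivatives, so $\lambda_z$ is a linear functional on $H$.

After the rescaling, the Gaussian covariance of $k$ is $\hbar W/2$, and there are $2/\hbar-\dim V$ transverse directions. Wick's theorem then gives $\mean N=N(Q,W)+O(\hbar)$. Therefore
\begin{equation}\label{pair}
\lambda_z\big(\mean{K_{z'}}\big)=\delta_{zz'}+O(\hbar).
\end{equation}
Thus the $\nu$ elements $\mean{K_z}$ are linearly independent in $H$, over an algebraic extension of $\mathbb K$. By (\ref{upper}) they are a basis, and
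\begin{equation}\label{dim}
\dim H=\nu .
\end{equation}
They are combinations of the means of monomials of rank at most $2B_S-2+\theta$. Spanning does not depend on the field, so these means span $H$ over $\mathbb K$. This proves $(*)$, and with it (A) and (B).

%-----------------------------------------------------------------
\section{Optimality of the terminal rank\label{sec-opt}}

Here $\theta=0$ and $S$ contains all lines. We first note that $H$ captures every relation among the integrals. Suppose that $J_S[g]$ is a combination of contracted integrals. Clear the denominators, and use (\ref{ibp}) to remove the masses from $g$. This gives $J_S[g_0]$ with a mass-independent $g_0$, whose class in $H$ is a non-zero multiple of that of $g$.

As a function of the $m_e^2$, $J_S[g_0]$ is the Laplace transform of a function on the open orthant. A contracted integral times a polynomial in the masses is the transform of a distribution on its boundary. Hence $g_0=0$, and $g$ vanishes in $H$.

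To prove (C), it is now enough to find a graph with $B=3L-3$ for which the numerators of rank at most $2B-3$ do not span $H$.

\subsection{The graphs}

Take a 3-edge-connected cubic vacuum graph with $L$ loops, e.g.\ the sunset, the tetrahedron or a prism. Each of its $B=3L-3$ branches is the only common branch of two cycles. Evaluating $\sum t_bM_b$ on these two cycles gives $\pm t_b$, so the $M_b$ are linearly independent. Put $\ell_b=\sigma_b\cdot k$ and $c_b=\ell_b^2+m_b^2$.

Let $V$ be the orthogonal sum of $j$ spaces $V_i=\mathbb R^L$ with positive definite metrics $G_i$. The part of $k$ in $V_i$ is an $L\times L$ matrix $X_i$. Consider the conditions $\ell_b\cdot q=0$, for all $b$ and all $q\in V_i$ orthogonal to $\sigma_b$. They say that each $\sigma_b$ is a left eigenvector of $X_i$. The three eigenvalues at a vertex must agree, so $X_i$ is a multiple of the unit matrix.

For each $i$, select $L^2-1$ independent conditions. For each of them, insert a line $(\ell_b-q)^2+m^2$ into the branch $b$. On $y_e=0$ we then have $X_i=x_i\mathbf 1+\text{const}$, and the part of $c_b$ of rank two is
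\begin{equation}\label{lead}
\sum_{i=1}^ja_{bi}x_i^2+\tr(M_b\mu),\qquad a_{bi}=\tr(M_bG_i).
\end{equation}
We choose the $G_i$ generic. Any $B$ of the vectors $a_i\in\mathbb R^B$ are then independent. For each set $T$ of $B-1$ indices, let $t_T\ne0$ be orthogonal to the $a_i$, $i\in T$. By genericity, the matrix $M_T=\sum_b(t_T)_bM_b$ is invertible.

\subsection{Counting critical points}

Take for a moment $m^2=m_b^2-q^2$ on the inserted lines. Then (\ref{crit}) reduces to $x_i\,(a_i\cdot t)=0$ for all $i$, together with $c_b=0$. For given $T$, put $t=t_T/\tau$ and $x_i=0$ for $i\notin T$. There remains
\[
\sum_{i\in T}a_{bi}x_i^2+\tau\tr(M_bM_T^{-1})=-m_b^2 .
\]
This linear system for the $x_i^2$ and $\tau$ is invertible, because $t_T$ annihilates the $a_i$, $i\in T$, and contracts with the last column to $L$. For generic $m_b$ it gives $2^{B-1}$ isolated critical points. Isolated solutions persist when all masses are varied. By (\ref{dim}),
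\begin{equation}\label{many}
\dim H\ge2^{B-1}\binom j{B-1}.
\end{equation}

\subsection{Counting numerators}

Multiples of the $c_e$ vanish in $H$, since $\nabla_e\mean N=-\mean{c_eN}$. We may therefore regard numerators as polynomials in the $x_i$ and $\mu$. By Gaussian integration by parts, $\mean{\operatorname{div}v}=0$ for every polynomial vector field $v$ which annihilates all $c_e$; compare \cite{GKK}.

The fields $\partial_i=\partial/\partial x_i$ and $Y_\Lambda=(\Lambda k_\perp)\cdot\partial/\partial k_\perp$, with a constant matrix $\Lambda$, annihilate the $y_e$. They satisfy
\[
Y_\Lambda c_b=2\tr(M_b\Lambda\mu),\qquad\operatorname{div}Y_\Lambda=(d-\dim V)\tr\Lambda .
\]
Take $B+1$ of these fields, $Z_0,\dots,Z_B$, of which $l$ are of type $\partial_i$. Let $v$ be $N$ times the determinant with rows $(Z_uc_1,\dots,Z_uc_B,Z_u)$. Then $v$ annihilates all $c_e$, and
\[
\operatorname{div}v=d\,N\Delta+(\text{terms free of }d).
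\]
Here $\Delta$ is the same determinant with last entries $\tr\Lambda$ for $Y_\Lambda$ and $0$ for $\partial_i$. All terms have rank at most $\operatorname{rank}N+2B-l$. We make two choices, writing $x_T=\prod_{i\in T}x_i$:
\begin{itemize}
\item $B$ fields $\partial_i$, and $Y_{\mathbf 1}$. The leading part of $\Delta$ is proportional to a product of $B$ distinct $x_i$.
\item The $\partial_i$ with $i\in T$, $Y_{\mathbf 1}$, and $Y_\Lambda$ with $\tr\Lambda=0$. The leading part of $\Delta$ is proportional to $x_T\tr(M_T\Lambda\mu)$.
\end{itemize}
In both cases the leading part has rank $2B-l$. The rank of a linear system at generic $d$ is at least its rank in the limit $d\to\infty$. The dimension spanned in $H$ by numerators up to a given rank is therefore bounded by the corresponding dimension in the graded ring obtained by dividing out these leading parts and (\ref{lead}).

In that ring, monomials with $B$ or more distinct $x_i$ vanish. On multiples of $x_T$ we have $x_i=0$ for $i\notin T$, and $\mu M_T$ is a multiple of the unit matrix. Contracting (\ref{lead}) with $t_T$ gives $\tr(M_T\mu)=0$. Hence $\mu=0$, and then $x_i^2=0$ for $i\in T$.

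So the multiples of $x_T$ are spanned by the $2^{B-1}$ monomials $x_Tx_{T'}$ with $T'\subseteq T$. One of them, $x_T^2$, has rank $2B-2$. Monomials of rank at most $2B-3$ with fewer than $B-1$ distinct $x_i$ number $O(j^{B-2})$. The numerators of rank at most $2B-3$ thus span a space of dimension at most
\[
(2^{B-1}-1)\binom j{B-1}+O(j^{B-2}).
\]
For large $j$ this is smaller than (\ref{many}). This proves the first part of (C).

\subsection{Two loops in four dimensions}

For $L=j=2$, the space $V$ is four-dimensional, and the graph is the non-planar one with three lines in each branch. Define the symmetric matrix $\Theta(x)$ by $\tr(M_b\Theta)=h_b$. On the cut $\mu=-\Theta$, so the numerators are polynomials in $x_1,x_2$. The critical points are those of the quartic $F=\det\Theta$ with $F\ne0$.

At the special masses used above, $F$ is a generic quadratic polynomial in $x_1^2,x_2^2$. It has $1+2+2+4=9$ isolated critical points, so $\dim H\ge9$.

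There are ten monomials of rank at most three. The two fields $\det\mu\,\partial_i+Y_\Lambda$, now with $\Lambda=-\frac12(\partial_i\Theta)\operatorname{adj}\mu$, annihilate all $c_e$. They give two relations of rank three, which tend to $\partial_iF=0$ for $d\to\infty$ and are therefore independent. At most eight of the ten monomials remain independent. Hence rank four is needed, and (C) is proved.

%-----------------------------------------------------------------
\section{Discussion of the auxiliary numerators\label{sec-disc}}

In the basis of Section~\ref{sec-K}, the term of (\ref{A}) with all lines present is $\sum_zC_z\,I[K_zc_0^r]$. Applying $\lambda_z$ gives
\begin{equation}\label{coef}
C_z=\lambda_z(\mean N)-\sum_{z'}\big[\lambda_z(\mean{K_{z'}})-\delta_{zz'}\big]C_{z'} .
\end{equation}
By (\ref{pair}), this determines $C_z$ order by order in $1/d$ at fixed $\rho$, starting from $C_z=N(z)$. At one loop without $c_0$, and with non-zero Gram and Cayley determinants, there is one critical point. There $K_z=1$, and $x$ is the vector $Q_0$ of (\ref{dfrt}). In this sense the critical points take over the role of $Q_0$ at higher orders.

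As a check, consider the tadpole with $q=0$ and $\eta=0$. Equations (\ref{crit}) give two points, both with $c_0^2=-m^2\xi^2\rho/(2+\rho)$. With $\rho=2(r+1)/d$, this agrees at leading order with the exact relation
\[
I[c_0^{r+2}]=-\frac{r+1}{d+r}\,m^2\xi^2\,I[c_0^r].
\]

The exact coefficients, including those of the contracted graphs, follow from linear algebra. One solves $g=\mean{N_S}+\sum\nabla_eg_e$ with an ansatz of increasing degree for the $g_e$. Statement $(*)$ guarantees that this terminates, and it has to be done only once for all $r$.

The exceptional ranks in (A) cannot be avoided, and (B) can fail for special masses. Let $e_0,\dots,e_j$ be orthonormal, and take the two-loop graph with denominators
\begin{gather*}
k_1^2,\qquad (k_1-e_i)^2-1\quad(i=1,\dots,j),\\
k_2^2,\qquad (k_2-e_0)^2-1,\qquad (k_1+k_2)^2+2 .
\end{gather*}
On the maximal cut, the projections of $k_1$ and $k_2$ onto the span of the $e_i$ are $x\,e_0$ and $y=\sum_{i\ge1}y_ie_i$, and $\det\mu=x^2y^2-1$. In the Baikov representation \cite{Baikov}, the cut
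\[
\int dx\,d^jy\,(1-x^2y^2)^{(d-j-4)/2}\,N
\]
solves the integration-by-parts identities and vanishes on contracted graphs. We take it over $x=e^{i\varphi}$, $y=e^{-i\varphi}u$, with real $u$, $|u|\le1$; the boundary lies on $\det\mu=0$. The integral over $\varphi$ annihilates a monomial unless its degree in $x$ exceeds its degree in $y$ by $j-1$. The cut thus vanishes for all numerators of rank below $j-1$, but not for $x^{j-1}$. Integration by parts cannot lower the rank $j-1$, and $j$ is arbitrary while $B=3$.

%-----------------------------------------------------------------
\section*{Summary}

The rank recursion of \cite{DFRT} extends to every loop order. For arbitrary masses and momenta, the master formula (\ref{master}) lowers the rank in the graph and in all its contractions, for all but finitely many $R$. Its depth is at most $6L-6$ for $L\ge2$, whatever the number of legs. With independent masses, every tensor integral reduces to rank $6L-8$, and no smaller bound holds for all graphs.

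The result is less explicit than its one-loop counterpart. The basis numerators are given as determinants, but the coefficients come from the series (\ref{coef}) or from a finite linear system, whose size we have not bounded. We have not implemented the recursion, and we make no claim about its numerical stability.

\end{document}
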